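# The optimal rate in the steady-state heavy-traffic approximation of generalized Jackson networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik and Zeevi proved that the scaled stationary queue lengths of a generalized Jackson network converge to the stationary law of a reflected Brownian motion. We determine the rate. If the spare capacities are of order $\varepsilon$, the Wasserstein distance is at most $C\max_k E[T_k^2\min(1,\varepsilon T_k)]$, where the $T_k$ are the normalized interarrival and service times. With three moments the distance has exact order $\varepsilon$, so the Brownian approximation of the unscaled mean queue lengths has bounded error. For the M/G/1 queue the bound is sharp for every service law of finite variance. The proof also gives Stein factor bounds for Harrison–Reiman reflected Brownian motion in every dimension.

## 1. Results

### 1.1 The model

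There are $J$ single-server stations. The routing matrix $p=(p_{ij})$ is substochastic with spectral radius less than one. Put $R=I-p^{\mathsf T}$, with columns $R_j$.

An *activity* is an external interarrival period or a service. An activity of type $k$ lasts $T_k/\nu_k$, where $T_k>0$ has mean one. When it ends, the queue-length vector changes by $U_k$.

- For external arrivals at station $i$, $\nu_k=\alpha_i$ and $U_k=e_i$. Stations with $\alpha_i=0$ have no such type.
- For services at station $j$, $\nu_k=\mu_j$. Here $U_k=e_i-e_j$ with probability $p_{ji}$, and $U_k=-e_j$ with the remaining probability.

Durations and routing decisions are all independent, and servers work whenever they have jobs. Let $\lambda=R^{-1}\alpha$. Write $\lambda_k$ for the throughput of type $k$, which is $\alpha_i$ or $\lambda_j$ respectively. For $0<\varepsilon\le1$ define
$$
\hat b=\frac{\mu-\lambda}{\varepsilon},\qquad \xi_k=U_k-T_k\,EU_k,\qquad \hat\Gamma=\sum_k\lambda_kE[\xi_k\xi_k^{\mathsf T}].
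$$
Let $Q$ be the queue-length vector under any stationary distribution of the Markov process of queue lengths and residual (or elapsed) times.

For a vector $b>0$ and a positive definite matrix $\Gamma$, consider the reflected Brownian motion (RBM) in $S=\mathbb R_+^J$ with drift $\theta=-Rb$, covariance $\Gamma$ and reflection matrix $R$. It has a unique stationary law $\pi$, and $\pi$ has a density [9]. The natural choices for $(b,\Gamma)$ are $(\hat b,\hat\Gamma)$ and its heavy-traffic limit. We study
$$
W_1(\varepsilon Q,\pi)=\sup\{|Eh(\varepsilon Q)-\pi(h)|:\ h\text{ is 1-Lipschitz}\}.
$$

Fix $K\geq1$ and a family $\mathcal T$ of mean-one laws whose squares are uniformly integrable. Any finite family with finite variances qualifies. We assume:

**(H)** The laws of the $T_k$ belong to $\mathcal T$. All $\nu_k,\lambda_k,\hat b_j,b_j$, and all eigenvalues of $\hat\Gamma$ and $\Gamma$, lie in $[1/K,K]$.

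This is a non-asymptotic form of the usual heavy-traffic, moment and nondegeneracy assumptions; see [3, Section 2].

### 1.2 Previous work

Gamarnik and Zeevi [1] proved $\varepsilon Q\Rightarrow\pi$ under exponential moment conditions, with $\varepsilon=n^{-1/2}$. Budhiraja and Lee [2] reduced the assumption to uniformly integrable squares. Braverman, Dai and Miyazawa [3] gave another proof under that assumption. These theorems give no rate. Dai, Glynn and Xu [7] obtain a limit theorem for widely separated loads, a different regime that is not treated here.

Steady-state error bounds are known for single-server queues and some other systems with one-dimensional limits [4, 5, 6]. Braverman and Scully [4] develop Stein's method for general interarrival and service laws and identify two obstacles:

1. Derivative bounds for the Poisson equation of the RBM, called Stein factors, are an open problem even for two queues in tandem.
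2. Bounds of optimal order for the boundary terms are difficult even for the G/G/1 queue.

We overcome both. To my knowledge, no steady-state rate was previously known for general networks.

### 1.3 New results

**Theorem 1.** *Under (H), there is a constant $C=C(J,p,K,\mathcal T)$ such that*
$$
W_1(\varepsilon Q,\pi)\le C\delta,\qquad
\delta:=\max_kE\big[T_k^2\min(1,\varepsilon T_k)\big]+|b-\hat b|+|\Gamma-\hat\Gamma|.
$$

Uniform integrability makes the first term of $\delta$ tend to zero, so no extra moment is needed to recover the limit theorem of [2, 3]. If $ET_k^3\le K$ for all $k$ and $(b,\Gamma)=(\hat b,\hat\Gamma)$, then
$$
\Big|EQ_j-\varepsilon^{-1}\!\int x_j\,\pi(dx)\Big|\le C(J,p,K),
$$
however close the loads are to one.

Call a family of networks with $\varepsilon\to0$ *standard* if $p,K,b,\Gamma$ and the laws of the $T_k$ are fixed, (H) holds, and $|b-\hat b|+|\Gamma-\hat\Gamma|=O(\varepsilon)$. This covers the heavy-traffic sequence of [1].

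**Theorem 2 (sharpness).**

*(a) In a standard family with finite moments of order $s\in(2,3]$, we have $W_1(\varepsilon Q,\pi)=O(\varepsilon^{s-2})$. In every standard family, $\liminf\varepsilon^{-1}W_1(\varepsilon Q,\pi)\ge1/4$. With three moments the exact order is therefore $\varepsilon=n^{-1/2}$.*

*(b) Consider the M/G/1 queue with arrival rate $1-\varepsilon$ and any service time $T>0$ with $ET=1$ and $ET^2<\infty$. Take $b=1$ and $\Gamma=ET^2$. As $\varepsilon\to0$,*
$$
W_1(\varepsilon Q,\pi)\asymp E[T^2\min(1,\varepsilon T)].
$$
*In particular, the rate is $O(\varepsilon)$ if and only if $ET^3<\infty$.*

To state the Stein factor bounds, put $L=\frac12\sum_{i,j}\Gamma_{ij}\partial_i\partial_j+\theta\cdot\nabla$ and
$$
\omega(x)=\sqrt{1+|x|^2},\qquad d(x)=\min_i|x_i|,\qquad r(x)=\min_{i<j}\sqrt{x_i^2+x_j^2},
$$
with $r=\infty$ if $J=1$.

**Theorem 3 (Stein factors).** *For every 1-Lipschitz $h$ on $S$ there is $f\in C^1(S)\cap C^2(S^\circ)$ with*
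$$
Lf=\pi(h)-h\ \text{ in }S^\circ,\qquad R_i\cdot\nabla f=0\ \text{ on }S\cap\{x_i=0\},\qquad |\nabla f|+|D^2f|\le C\omega .
$$
*Moreover $f=f_0+v$, where, for every $1<q<\infty$,*
$$
\|D^3f_0\|_{L^q(B(x,1))}\le C_q\,\omega(x),\qquad |D^3v|\le C\omega\,(r^{-1}+d^{-1/2}).
$$
*The constants depend only on $J,p,K$, and on $q$ where indicated.*

### 1.4 Method and conventions

The main observation is that the regulator in the Skorokhod problem is convex in the initial state. A convex solution of a nondegenerate heat equation has its Hessian controlled by its first derivatives, a principle familiar in stochastic control [14]. This gives Hessian bounds up to all corners of the orthant. Our third-derivative bounds are singular, so we control their averages using the stationary equation of the network itself.

Generator comparison for queues follows [17, 18]. Compensating by residual times and applying Palm inversion follows [4]. The contraction argument in Lemma 4 is a version of that of Blanchet and Chen [12].

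Constants in $\lesssim$ and $O(\cdot)$ depend only on $J,p,K,\mathcal T$. For a locally Lipschitz function $F$, write
$$[F]=\operatorname{ess\,sup}|\nabla F|/\omega.$$
We often use $\omega(x+y)\le\omega(x)+|y|$. Fix a smooth probability density $\chi$ with compact support in $S^\circ\cap B(0,1)$, and set
$$
F^\ell(x)=\int F(x+\ell z)\chi(z)\,dz,\qquad 0<\ell\le1 .
$$
On $S$, this mollification uses only the values of $F$ in $S^\circ$.

## 2. Stein factors

### 2.1 Standard facts

Let $\beta$ be a centered Brownian motion with covariance $\Gamma$, and put $\beta_t^*=\sup_{s\le t}|\beta_s|$. The RBM started at $x$ is
$$
Z_t^x=x+\theta t+\beta_t+RY_t^x\in S,
$$
where $Y^x$ is continuous and nondecreasing, $Y_0^x=0$, and $Y_i^x$ increases only when $Z_i^x=0$. We use three pathwise facts about this Skorokhod problem.

- **(S1)** For each continuous input path starting in $S$, the solution $(Z,Y)$ exists and is unique. It is Lipschitz in the input for the supremum norm on $[0,t]$, with a constant depending only on $p$ [8], [10, Theorem 7.2].
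- **(S2)** $Y$ is the least nondecreasing path starting at zero that keeps $Z$ in $S$ [10, Section 7.2].
- **(S3)** If $x\le x'$, then $Z^x\le Z^{x'}$ and $Y^x-Y^{x'}$ is nondecreasing [11].

A constant input has $Y=0$, and the input $\theta t$ has $Z=0$. Hence (S1) gives
$$
|Z_t^x-Z_t^{x'}|\lesssim|x-x'|,\qquad |Z_t^x-x|+|Y_t^x|\lesssim t+\beta_t^*,\qquad |Z_t^x|\lesssim|x|+\beta_t^* . \tag{1}
$$
Write $P_tF(x)=EF(Z_t^x)$.

Let $w=(R^{\mathsf T})^{-1}\mathbf 1$ and $\gamma=R^{-1}\mathbf 1$. Both are at least $\mathbf 1$, and $w\cdot R_j=1$. Choose $\kappa\in(0,1)$ with $p^{\mathsf T}\gamma=\gamma-\mathbf 1\le\kappa\gamma$. For $z\in\mathbb R^J$ put $\tilde z_i=(R^{-1}z)_i/\gamma_i$. On $S$ we have $\max_i\tilde z_i\asymp|z|$. Since $R^{-1}z=z+p^{\mathsf T}R^{-1}z$,
$$
z\in S,\ z_i=0\quad\Longrightarrow\quad \tilde z_i\le\kappa\max_j\tilde z_j . \tag{2}
$$

We also use the classical estimates for constant-coefficient heat equations [15]. If $\partial_tg=Lg$ in $(t-\rho^2,t]\times B(x,\rho)$ and $\rho\le1$, then
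$$
|D^ng(t,\cdot)|\le C_n\rho^{-n}\sup|g|\quad\text{on }B(x,\rho/2). \tag{3}
$$
The same holds when the balls are intersected with a half-space on whose boundary $g$ vanishes continuously.

### 2.2 Long times

**Lemma 4.** *We have $\pi(\omega)\lesssim1$. For every 1-Lipschitz $h$ there is $F$ on $S$ with $[F]\lesssim1$ and $P_1F-F=\pi(h)-h$.*

*Proof.* Take $x\le x'$ with $|x-x'|\le1$, and let $z(t)=Z_t^{x'}-Z_t^x$. By (S3), $z(t)\in S$ and every $\tilde z_i(t)$ is nonincreasing. Also $z_i=0$ whenever $Z_i^{x'}=0$. By (2), $\max_i\tilde z_i$ shrinks by the factor $\kappa$ over any time interval in which $Z^{x'}$ visits every face.

Suppose $Z_i^{x'}>0$ on $[s_1,s_2]\subset[0,t]$. Then $Y_i^{x'}$ is constant there, so
$$
b_i(s_2-s_1)=\big(R^{-1}(\beta_{s_2}-\beta_{s_1}-Z^{x'}_{s_2}+Z^{x'}_{s_1})\big)_i\lesssim\omega(x)+\beta_t^* .
$$
It follows that $|z(t)|\lesssim|x-x'|\exp\{-ct/(\omega(x)+\beta_t^*)\}$. Taking $x'-x$ along coordinate directions gives
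$$
|\nabla P_th|\lesssim\min\{1,(\omega^4+t^2)/t^4\},\qquad\text{so}\qquad \sum_{n\ge0}|\nabla P_nh|\lesssim\omega .
$$
Thus $F=\sum_{n\ge0}(P_nh-P_nh(0))$ converges, $[F]\lesssim1$, and $P_1F-F=\lim_nP_nh-h$.

For bounded $h$, dominated convergence gives
$$P_nh(x)-\pi(h)=\int(P_nh(x)-P_nh(y))\,\pi(dy)\to0.$$
Taking $h=\min(|x|,m)$ yields $\pi(h)=P_1F(0)-F(0)\lesssim1$ uniformly in $m$. So $\pi(\omega)\lesssim1$, and the same dominated convergence applies to every Lipschitz $h$. ∎

### 2.3 Short times

**Lemma 5.** *Let $[F]\le1$, $0<t\le1$ and $u_t=P_tF$. In $S^\circ$,*
$$
|\nabla u_t|\lesssim\omega,\qquad |D^2u_t|\lesssim\omega t^{-1/2},\qquad |D^3u_t|\lesssim\omega t^{-1/2}(t^{-1/2}+r^{-1}).
$$
*The gradient extends continuously to $S$, and $R_i\cdot\nabla u_t=0$ on the face $\{x_i=0\}$.*

*Proof.* **Step 1: first derivatives.** The gradient bound follows from (1). By Brownian scaling, $Z_t^x$ has the law of the solution at time one with input $s\mapsto x+t\theta s+\sqrt t\,\beta_s$. Applying (S1) to two values of $t$ gives
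$$|\partial_tu_t|\lesssim\omega t^{-1/2}.$$
The function $u$ is continuous. By the strong Markov property it has the mean-value property for space-time Brownian motion with drift in $S^\circ$. Hence it is smooth there and $\partial_tu=Lu$.

**Step 2: convexity.** Let $\Delta_yg(x)=g(x+y)+g(x-y)-2g(x)$, for $x\in S^\circ$ and small $y$. The path $(Y^{x+y}+Y^{x-y})/2$ keeps the process started at $x$ in $S$. By (S2), $\Delta_yY_s^x\ge0$ componentwise.

Put $\varpi(x)=1+w\cdot x$, which is comparable to $\omega$ on $S$. Since $\Delta_yZ_s^x=R\Delta_yY_s^x$,
$$
|\Delta_yZ_s^x|\lesssim\mathbf 1\cdot\Delta_yY_s^x=\Delta_y\varpi(Z_s^x).
$$
The function $x\mapsto\varpi(Z_s^x)$ is positive and convex, so $P_s(\varpi^2)$ is convex. Step 1 applies to $\varpi^2$. For $s\le1$, the heat equation therefore bounds $\operatorname{tr}(\Gamma D^2P_s(\varpi^2))$ by $C\omega s^{-1/2}$. The Hessian is positive semidefinite and $\Gamma\ge I/K$, so
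$$|D^2P_s(\varpi^2)|\lesssim\omega s^{-1/2}.$$
Finally, $\Delta_y\varpi^2(Z_s^x)\ge2\varpi(Z_s^x)\Delta_y\varpi(Z_s^x)$. Taking expectations,
$$
E\big[\omega(Z_s^x)\,|\Delta_yZ_s^x|\big]\lesssim\omega(x)s^{-1/2}|y|^2 . \tag{4}
$$

Suppose $\varphi\in C^1(S)$ has a locally Lipschitz gradient, and $(|\nabla\varphi|+|D^2\varphi|)/\omega$ is essentially bounded. Let $|D^2\varphi|^*(z)$ be the limit, as $\rho\downarrow0$, of the essential supremum of $|D^2\varphi|$ on $B(z,\rho)\cap S$. Expand $\varphi(Z_s^{x\pm y})$ about $Z_s^x$. The linear terms add up to $\nabla\varphi(Z_s^x)\cdot\Delta_yZ_s^x$. Divide by $|y|^2$ and let $y\to0$. By (1), (4) and dominated convergence,
$$
|D^2P_s\varphi(x)|\lesssim[\varphi]\,\omega(x)s^{-1/2}+E|D^2\varphi|^*(Z_s^x). \tag{5}
$$

**Step 3: the Hessian.** It suffices to bound the Hessian for $F^\ell$ uniformly in $\ell$, because bounds on second differences pass to pointwise limits. We may thus assume that $F$ is smooth and $|D^2F|/\omega$ is bounded. By (5),
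$$
N:=\sup_{0<t\le1,\ x\in S^\circ}\sqrt t\,|D^2u_t(x)|/\omega(x)<\infty .
$$

For $a>0$, take a convex $C^2$ function $\phi$ with $\phi''\ge1$ on $[0,a]$ and $|\phi'|\le2a$. Itô's formula for $\phi(Z_i^x)$ and (1) give
$$
\int_0^t\Pr(d(Z_s^x)\le a)\,ds\lesssim a\sqrt t . \tag{6}
$$

Let $0<\eta\le1/2$. Apply (5) to $\varphi=u_{t-s}$, with $s\in[t/4,t/2]$. Where $d>\eta\sqrt t$, estimate (3) for $\nabla u$ gives $|D^2\varphi|^*\lesssim\omega/(\eta\sqrt t)$. Everywhere, $|D^2\varphi|^*\lesssim N\omega/\sqrt t$. Average over $s$ and use Cauchy–Schwarz and (6). This yields
$$N\lesssim\eta^{-1}+\sqrt\eta\,N.$$
A sufficiently small constant $\eta$ gives $N\lesssim1$. In particular, $\nabla u_t$ extends continuously to $S$.

**Step 4: the boundary condition.** Let $x_i=0$ and $x_j>0$ for $j\ne i$. Let $\sigma>0$ be the first time that some coordinate $j\ne i$ of $Z^x$ reaches $x_j/2$. For small $a>0$, uniqueness in (S1) gives
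$$
Z^{x+aR_i}=Z^x+(a-Y_i^x)^+R_i\quad\text{up to time }\sigma .
$$
Since $\Gamma_{ii}>0$, we have $Y_i^x(t\wedge\sigma)>0$ almost surely. The two processes therefore coalesce by time $t$ with probability tending to one as $a\downarrow0$. Their distance is always $O(a)$, so $u_t(x+aR_i)-u_t(x)=o(a)$. Continuity extends the boundary condition to the closed face.

**Step 5: third derivatives.** Put $\rho=\min(\sqrt t,r(x))/20$. If $d(x)\ge\rho$, apply (3) to $D^2u$.

Otherwise $x_i<\rho$ for one $i$, and $B(x,10\rho)$ meets no other face. The function $g=R_i\cdot\nabla u$ solves the heat equation in $(t-100\rho^2,t]\times(B(x,10\rho)\cap S^\circ)$. By Steps 3 and 4, it vanishes continuously on the face and is $O(\rho\,\omega(x)t^{-1/2})$. The half-space form of (3) gives $|D^3g|\lesssim\rho^{-2}\omega(x)t^{-1/2}$ on $B(x,5\rho)\cap S^\circ$. Now
$$
D^3u_t(x)=D^3u_t(x+\rho R_i)-\int_0^\rho D^3g(t,x+sR_i)\,ds .
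$$
Here $|R_i|\le2$ and $d(x+\rho R_i)\ge(1-p_{ii})\rho$. Apply (3) to $D^2u$ for the first term. Both terms are then $O(\omega(x)t^{-1/2}/\rho)$. ∎

### 2.4 Proof of Theorem 3

For $F$ on $\mathbb R^J$, define
$$
G_tF(x)=EF(x+\theta t+\beta_t),\qquad HF=\int_0^1G_tF\,dt .
$$
Differentiating the Gaussian kernel gives, for $t\le1$ and $1\le n\le4$,
$$
|D^nG_tF|\lesssim[F]\,\omega\,t^{(1-n)/2}. \tag{7}
$$
Hence $|\nabla HF|+|D^2HF|\lesssim[F]\omega$ and $LHF=G_1F-F$.

The interior estimate [13, Theorem 9.11] states that
$$\|D^2g\|_{L^q(B(x,1))}\le C_q\big(\|g\|_{L^q(B(x,2))}+\|Lg\|_{L^q(B(x,2))}\big).$$
Applied to mollifications of $\nabla HF$, it gives
$$
\|D^3HF\|_{L^q(B(x,1))}\le C_q[F]\,\omega(x). \tag{8}
$$

Take $F$ from Lemma 4, and extend it to $\mathbb R^J$ by $F(x)=F(|x_1|,\dots,|x_J|)$. Set
$$
f=\int_0^1P_tF\,dt,\qquad f_0=HF,\qquad v=\int_0^1v_t\,dt,\quad v_t=P_tF-G_tF .
$$
Then $Lf=P_1F-F=\pi(h)-h$. Lemma 5 and (8) give every assertion except the bound on $D^3v$.

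The free and reflected paths agree until they hit the boundary. This happens by time $t$ with probability $O(t/d^2)$. Cauchy–Schwarz and (1) therefore give $|v_t|\lesssim\omega t/d$.

If $d>\sqrt t$, then (3) with $\rho=\sqrt t/2$ gives $|D^3v_t|\lesssim\omega t^{-1/2}/d$. If $d\le\sqrt t$, use Lemma 5 and (7). In both cases
$$
|D^3v_t|\lesssim\omega\,(t^{-1/2}r^{-1}+t^{-3/4}d^{-1/2}).
$$
Integrating over $t$ completes the proof. ∎

## 3. The stationary equation of the network

### 3.1 A compensated queue length

Run the stationary network on the whole time axis. Reveal the mark $(T,U)$ of each activity when it starts. At simultaneous events, perform all completions first, and then the starts one at a time in a fixed order. Each mark is then independent of everything revealed before it.

If a type $k$ activity is in progress, let $U_k$ be its outcome and let $a_k$ be $\nu_k$ times its remaining duration. Define
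$$
X=\varepsilon\Big(Q+\sum_{k\text{ active}}(U_k-a_kEU_k)\Big),\qquad A=1+\max_{k\text{ active}}a_k .
$$
Some arrival type is always active, and $|X-\varepsilon Q|\lesssim\varepsilon A$. Note that $X$ need not lie in $S$.

Completions do not change $X$. A type $k$ start adds $\varepsilon\xi_k$, which is centered and satisfies $|\xi_k|\lesssim1+T_k$. Between events, with $\hat\theta=-R\hat b$,
$$
\dot X=\varepsilon\sum_{k\text{ active}}\nu_kEU_k=\varepsilon^2\hat\theta+\varepsilon\sum_j\mu_jR_j1_{\{Q_j=0\}} . \tag{9}
$$
By Lorden's renewal bound, the expected number of starts in a period of length $s$ is $O(1+s)$, whatever the past.

An integrable increment of a stationary process has mean zero, as one sees by truncation. Applied to $X$, this and (9) give $\mu_j\Pr(Q_j=0)=\varepsilon\hat b_j$. So type $k$ is active with probability $\lambda_k/\nu_k$, and by Little's law its starts occur at rate $\lambda_k$.

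Let $E_k$ be Palm expectation at a type $k$ start. Under $E_k$, let $x$ be the value of $X$ just before that start, and let $m_k$ be its law. The mark $(T,U)$ is independent of $x$. Write $x+\zeta_s$ for the value of $X$ a time $s$ later. Summing over activities (Campbell's formula [16]) gives, for nonnegative or integrable $g$,
$$
E[g(X,a_k);\,k\text{ active}]=\lambda_kE_k\int_0^{T/\nu_k}g(x+\zeta_s,\,T-\nu_ks)\,ds . \tag{10}
$$
In particular $EA\lesssim1$.

We also have
$$
E_k\big[|\zeta_s|^2\mid x,T\big]\lesssim\varepsilon^2(1+T)^2,\qquad 0\le s\le T/\nu_k . \tag{11}
$$
Indeed, the initial jump and (9) contribute $O(\varepsilon(1+T))$ to $\zeta_s$. Whether a later start occurs by time $s$ is decided before its mark is revealed. By Wald's second identity and the renewal bound, the sum of the later jumps has conditional second moment $O(\varepsilon^2(1+s))$.

By the Paley–Zygmund and Markov inequalities, $\Pr(1/2\le T\le C)\ge c$ for suitable constants. Restrict (10) to this event and use (11) and Chebyshev's inequality. This gives a constant $C_1$ such that, for every continuous $g\ge0$,
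$$
\int\inf_{|y|\le C_1\varepsilon}g(x+y)\,m_k(dx)\lesssim Eg(X). \tag{12}
$$

Define the boundary term and the jump operators by
$$
\mathcal Bf=\varepsilon^{-1}\sum_j\mu_jE[R_j\cdot\nabla f(X);Q_j=0],\qquad
\mathcal J_kf(x)=\varepsilon^{-2}E[f(x+\varepsilon\xi_k)-f(x)] .
$$
For $f\in C^1(\mathbb R^J)$ with bounded gradient, the increment of $f(X)$ over unit time has mean zero. Thus
$$
E[\hat\theta\cdot\nabla f(X)]+\mathcal Bf+\sum_k\lambda_km_k(\mathcal J_kf)=0 . \tag{13}
$$

### 3.2 Moment and boundary estimates

**Lemma 6.** *We have*
$$E\omega(\varepsilon Q)+E\omega(X)+m_k(\omega)\lesssim1,\qquad E[\omega(\varepsilon Q)+\omega(X);Q_j=0]\lesssim\varepsilon.$$
*Equation (13) holds for every $f\in C^1$ with $[f]<\infty$, and $|\mathcal Bf|\lesssim[f]$.*

*Proof.* Put $K_0=\kappa/(1-\kappa)$ and
$$
V(z)=\min_{s\in\mathbb R}\Big\{s^2+K_0\sum_i\big((\tilde z_i-s)^+\big)^2\Big\}.
$$
This is the squared distance from a linear image of $z$ to a closed convex set. So $\nabla V$ is Lipschitz and $|\nabla V|^2\lesssim V$. The minimizer satisfies $s_*=K_0\sum_i(\tilde z_i-s_*)^+$, whence $s_*\ge\kappa\max_i\tilde z_i$. Moreover,
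$$R_i\cdot\nabla V=2K_0(\tilde z_i-s_*)^+/\gamma_i.$$
By (2), this vanishes on the $i$th face of $S$. Also $\hat\theta\cdot\nabla V(z)\le-cs_*\le-c'|z|$ on $S$.

Apply (13) to $V_n=n(1-e^{-V/n})$. Its gradient is bounded, and is Lipschitz uniformly in $n$. The jump terms are therefore $O(1)$. Replacing $X$ by $\varepsilon Q$ in the other two terms costs $O(EA)=O(1)$. We obtain
$$E[e^{-V(\varepsilon Q)/n}|\varepsilon Q|]\lesssim1.$$
Let $n\to\infty$ and use (12) to get the first assertion. It supplies the integrability needed for (13) whenever $[f]<\infty$.

Now take $f=(w\cdot x)^2$. Its drift and jump terms are $O(1)$. Since $w\cdot R_j=1$,
$$\sum_j\mu_jE[w\cdot X;Q_j=0]=O(\varepsilon).$$
Combine this with $|\varepsilon Q|\le w\cdot X+C\varepsilon A$ and $\Pr(Q_j=0)\lesssim\varepsilon$. The remaining assertions follow. ∎

Put $\psi_{i,\eta}(x)=(1+|x_i|/\eta)^{-2}$, which increases with $\eta$.

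**Lemma 7.** *For all $i,k$ and $\eta\ge\varepsilon$, we have $m_k(\omega\psi_{i,\eta})\lesssim\eta$.*

*Proof.* Fix $i$. By $\hat\Gamma_{ii}\ge1/K$ and uniform integrability, some type $l$ satisfies $E[\xi_{l,i}^2;|\xi_{l,i}|\le C]\ge c$.

For $\varepsilon\le\eta\le1$, let $\varphi=(x_i^2+\eta^2)^{1/2}$. Both $\omega$ and $\varphi$ are nonnegative, convex and 1-Lipschitz. Expanding the increment of their product gives, for every $k$,
$$
\mathcal J_k(\omega\varphi)\ge\omega\,\mathcal J_k\varphi-C,\qquad \mathcal J_k\varphi\ge0 .
$$
On $\{|x_i|\le\eta\}$, Taylor's formula for the jumps with $|\xi_{l,i}|\le C$, and convexity for the others, give $\mathcal J_l\varphi\gtrsim1/\eta$. Since $[\omega\varphi]\le2$, equation (13) implies
$$m_l(\omega1_{\{|x_i|\le\eta\}})\lesssim\eta.$$
For $\eta>1$ this follows from Lemma 6. Summing over dyadic multiples of $\eta$ proves the lemma for type $l$.

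To pass to the other types, use $\psi_{i,\eta}(x+\zeta)\le4\psi_{i,\eta}(x)+1_{\{|\zeta|>|x_i|/2\}}$. With (11) and Chebyshev's inequality, this gives, for every $k$,
$$
E_k\big[(\omega\psi_{i,\eta})(x+\zeta_s)\mid x,T\big]\lesssim(\omega\psi_{i,\eta'})(x)+\eta',\qquad \eta'=\eta+\varepsilon(1+T). \tag{14}
$$
Apply (10) to type $l$, and use Lemma 6 when $l$ is inactive:
$$
E(\omega\psi_{i,\eta})(X)\lesssim E\big[T_l(\eta+\varepsilon(1+T_l))\big]+\varepsilon\lesssim\eta .
$$
The function $\omega\psi_{i,\eta}$ changes by a bounded factor over distance $C_1\varepsilon$. So (12) finishes the proof. ∎

The next lemma controls the residual times at the boundary.

**Lemma 8.** *Let $\Omega=\omega(X)+\varepsilon A$, and let $\mathcal E$ be the event that $Q_i=0$ or $X_i<0$ for some $i$. Then*
$$
E[\Omega;\mathcal E]\lesssim\varepsilon,\qquad E[\Omega\min(1,\varepsilon A);\mathcal E]\lesssim\varepsilon\delta .
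$$

*Proof.* First note that
$$
\delta\ge\varepsilon E[T_k^2\min(1,T_k)]\ge\tfrac\varepsilon2E[T_k^2;T_k\ge\tfrac12]\ge\tfrac38\varepsilon . \tag{15}
$$
On $\mathcal E$, some $|X_i|$ is $O(\varepsilon A)$. Therefore
$$
\Omega1_{\mathcal E}\lesssim\sum_i(\omega\psi_{i,\varepsilon A})(X)+\varepsilon A .
$$
The right side increases with $A$, and $A=1+a_k$ for some active $k$. Sum over $k$ and apply (10), bounding $a_k$ by $T$. By (14) and Lemma 7, the two expectations are at most constant multiples of
$$
\sum_kE[T_k\,\varepsilon(1+T_k)]\qquad\text{and}\qquad\sum_kE\big[T_k\,\varepsilon(1+T_k)\min(1,\varepsilon(1+T_k))\big].
$$
The first is $O(\varepsilon)$. Splitting at $T_k=1$ and using (15) shows that the second is $O(\varepsilon\delta)$. ∎

### 3.3 Generator comparison

For smooth $f$ on $\mathbb R^J$, define
$$
\|f\|=\sup\frac{|\nabla f|+|D^2f|}{\omega},\qquad
\Lambda_f(x)=\sup_{0<|y|\le1}\frac{|D^2f(x+y)-D^2f(x)|}{|y|}.
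$$

**Lemma 9.** *If $\|f\|<\infty$, then*
$$
|E\,Lf(X)+\mathcal Bf|\lesssim\delta\Big(\|f\|+\sum_km_k(\Lambda_f)\Big).
$$

*Proof.* Put $g=\Lambda_f+\|f\|\omega$. Treating $|y|\le1$ and $|y|>1$ separately, we have for all $y$
$$
|D^2f(x+y)-D^2f(x)|\lesssim g(x)|y|,
$$
$$
\big|f(x+y)-f(x)-y\cdot\nabla f(x)-\tfrac12y^{\mathsf T}D^2f(x)y\big|\lesssim g(x)|y|^2\min(1,|y|).
$$
For $|y|>1$, the second estimate uses $|f(x+y)-f(x)|\le\|f\|(\omega(x)+|y|)|y|$.

The second estimate gives
$$
m_k(\mathcal J_kf)=\tfrac12\operatorname{tr}\big(E[\xi_k\xi_k^{\mathsf T}]\,m_k(D^2f)\big)+O(\delta\,m_k(g)).
$$
The first, together with (10), (11) and $ET=1$, gives
$$
E[D^2f(X);k\text{ active}]=\frac{\lambda_k}{\nu_k}m_k(D^2f)+O(\varepsilon\,m_k(g)).
$$
Here $\lambda_k/\nu_k=1-O(\varepsilon)$. By Lemma 6, the event that $k$ is inactive contributes $O(\varepsilon\|f\|)$ to $ED^2f(X)$. So
$$m_k(D^2f)=ED^2f(X)+O(\varepsilon\,m_k(g)).$$
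Substitute into (13) and use (15). Replacing $(\hat\theta,\hat\Gamma)$ by $(\theta,\Gamma)$ costs $O(\delta\|f\|)$. ∎

## 4. Averaging the third derivatives

Set $\ell=K_1\delta$, where $K_1\ge3$ is a constant to be chosen. By (15), $\ell\ge\varepsilon$. The following estimates play the role that Krylov's occupation estimates [14] play for diffusions.

**Lemma 10.** *One can choose $K_1=K_1(J,p,K,\mathcal T)$ so that, whenever $\ell\le1$, the following hold for all $k$.*

*(a) $m_k(\omega\Theta)\lesssim1$, where $\Theta(x)=(r(x)+\ell)^{-1}+\sum_i(|x_i|+\ell)^{-1/2}$.*

*(b) $m_k(\Lambda_{(HF)^\ell})\lesssim[F]$ for every $F$ on $\mathbb R^J$ with $[F]<\infty$.*

*Proof.* All implicit constants in this proof are independent of $K_1$.

(a) By Lemma 7 and a dyadic decomposition,
$$m_k\big(\omega(|x_i|+\ell)^{-1/2}\big)\lesssim1+\sum_{n\ge0:\ 2^n\ell\le1}(2^n\ell)^{1/2}\lesssim1.$$

For the remaining term, fix $i<j$. Put $\varphi=(x_i^2+x_j^2+\ell^2)^{1/2}$ and $f=\omega\varphi$. Then $\ell\le\varphi\le\omega$, $D^2\varphi\ge0$ and $\operatorname{tr}D^2\varphi\ge1/\varphi$. Direct differentiation gives
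$$
[f]\le2,\qquad Lf\ge c\,\omega/\varphi-C\omega,\qquad |D^2f|\lesssim\omega/\varphi,\qquad |D^3f|\lesssim\omega/\varphi^2 .
$$
Thus $\|f\|\lesssim1/\ell$. Also $\Lambda_f\lesssim\omega/(\ell\varphi)$: use the third-derivative bound for $|y|\le\varphi(x)/2$, and $|D^2f|\lesssim\omega/\ell$ otherwise.

Let $N=E(\omega/\varphi)(X)$, which is finite. Since $\ell\ge\varepsilon$, (12) gives $m_k(\omega/\varphi)\lesssim N$. Lemmas 6 and 9 now yield
$$
N\lesssim1+\frac\delta\ell(1+N).
$$
For large $K_1$ this gives $N\lesssim1$. Summing over pairs $i<j$ proves (a).

(b) Write $f_F=(HF)^\ell$, and now let
$$
N=\sup_{[F]\le1}\sum_km_k(\Lambda_{f_F}).
$$
We have $\|f_F\|\lesssim[F]$ and $|D^3f_F|\lesssim[F]\omega/\ell$, so $N<\infty$.

Fix $F$ with $[F]\le1$, and put $g=\Lambda_{f_F}$. We will apply Lemma 9 to $f_g$. This needs two properties of $g$.

First, put derivatives either on the mollifier or on the Gaussian kernel. By (7),
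$$
|D^4f_F|\lesssim\omega\int_0^1\min(\ell^{-3},t^{-3/2})\,dt\lesssim\omega/\ell .
$$
Each quotient in the definition of $\Lambda_{f_F}$ therefore has $x$-gradient $O(\omega/\ell)$. Hence
$$
[g]\lesssim1/\ell . \tag{16}
$$

Second, Morrey's inequality gives
$$
g(z)^{2J}\lesssim\sup_{0<\rho\le2}\frac1{|B(z,\rho)|}\int_{B(z,\rho)}|D^3f_F|^{2J}.
$$
The Hardy–Littlewood maximal theorem in $L^2$, and (8) with $q=4J$, imply
$$\|g\|_{L^{4J}(B(x,1))}\lesssim\omega(x).$$
Apply Hölder's inequality against the Gaussian kernel on unit cubes, and sum over the cubes. For $t\le1$ this gives
$$
|G_1g|\lesssim\omega,\qquad|\nabla G_tg|\lesssim\omega\,t^{-1/2-J/(2q)}=\omega\,t^{-5/8}. \tag{17}
$$

By (17), $[f_g]\lesssim1$, so $|\mathcal Bf_g|\lesssim1$. By (16) and (17),
$$
Lf_g=(G_1g-g)^\ell=-g+O(\omega).
$$
By (16) and homogeneity, $\|f_g\|\lesssim1/\ell$ and $\sum_km_k(\Lambda_{f_g})\lesssim N/\ell$. Lemma 9 therefore gives
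$$Eg(X)\lesssim1+\frac\delta\ell(1+N).$$
Finally, (12), (16) and $\ell\ge\varepsilon$ give $m_k(g)\lesssim Eg(X)+1$. Taking the supremum over $F$ yields $N\lesssim1+(1+N)/K_1$. Large $K_1$ gives $N\lesssim1$. ∎

## 5. Proof of Theorem 1

Fix $K_1$ as in Lemma 10. If $\ell>1$, the theorem follows from the moment bounds in Lemmas 4 and 6. So assume $\ell\le1$. Let $h$ be 1-Lipschitz, and let $f=HF+v$ be the solution constructed in Section 2.4, with $[F]\lesssim1$.

**Extension.** Because $X$ can leave $S$, we first extend $v$ to $\mathbb R^J$. In $S^\circ$,
$$
|\nabla v|+|D^2v|\lesssim\omega,\qquad|D^3v|\lesssim\omega\,(r^{-1}+d^{-1/2}). \tag{18}
$$
The singularity $d^{-1/2}$ is integrable in the normal direction, so $D^2v$ extends continuously to $S\cap\{r>0\}$.

Extend $v$ one coordinate at a time by the classical Hestenes reflection
$$
v(\dots,-s,\dots)=6v(\dots,s,\dots)-8v(\dots,2s,\dots)+3v(\dots,3s,\dots),\qquad s>0 .
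$$
This formula matches derivatives of orders $0$, $1$ and $2$. The extension is $C^1$ on $\mathbb R^J$ and $C^2$ on $\{r>0\}$. The maps involved change $\omega$, $r$ and $d$ by bounded factors, so (18) holds off the coordinate hyperplanes. In particular, $\nabla v$ is locally Lipschitz, and $D^3v$ is the weak derivative of $D^2v$ on $\{r>0\}$.

**Mollification.** We have $|D^3v^\ell|\lesssim\omega\Theta$. Where $r\ge2\ell$, this follows by averaging (18). Where $r<2\ell$, put one derivative on the mollifier to get $O(\omega/\ell)$.

It follows that $\Lambda_{v^\ell}\lesssim\omega\Theta$. For $|y|>(r(x)+\ell)/2$, use $|D^2v^\ell|\lesssim\omega$. For smaller $y$, integrate $D^3v^\ell$ along the segment and use
$$
\int_0^1(|x_i+sy_i|+\ell)^{-1/2}\,ds\lesssim(|x_i|+\ell)^{-1/2}.
$$
To check this last inequality, note that the integral is at most $\ell^{-1/2}$. It is also $O(|x_i|^{-1/2})$: this is immediate if $|y_i|\le|x_i|/2$, and otherwise the integral is $O(|y_i|^{-1/2})$.

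Set $\Phi=(HF)^\ell+v^\ell$. Then $\|\Phi\|\lesssim1$, and $m_k(\Lambda_\Phi)\lesssim1$ by Lemma 10. Lemma 9 gives
$$
|E\,L\Phi(X)+\mathcal B\Phi|\lesssim\delta . \tag{19}
$$

**The interior term.** On $S$ we have $\Phi=f^\ell$, so $L\Phi=\pi(h)-h^\ell$ there. Therefore
$$
|L\Phi(X)-L\Phi(\varepsilon Q)|\lesssim\varepsilon A+\Omega1_{\{X\notin S\}} .
$$
By Lemma 8, $EA\lesssim1$ and $|h^\ell-h|\le\ell$,
$$
E\,L\Phi(X)=\pi(h)-Eh(\varepsilon Q)+O(\ell). \tag{20}
$$

**The boundary term.** Theorem 3 gives $|R_j\cdot\nabla f(x)|\lesssim x_j\,\omega(x)$ on $S$. So when $Q_j=0$,
$$|R_j\cdot\nabla\Phi(\varepsilon Q)|\lesssim\ell\,\omega(\varepsilon Q).$$
Also, $\|\Phi\|\lesssim1$ implies
$$
|\nabla\Phi(X)-\nabla\Phi(\varepsilon Q)|\lesssim\Omega\min(1,\varepsilon A).
$$
Lemmas 6 and 8 give
$$
|\mathcal B\Phi|\lesssim\varepsilon^{-1}(\ell\varepsilon+\varepsilon\delta)\lesssim\delta . \tag{21}
$$

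Together, (19)–(21) give $|Eh(\varepsilon Q)-\pi(h)|\lesssim\delta$, uniformly in $h$. ∎

## 6. Proof of Theorem 2

(a) The upper bound follows from Theorem 1 and $\min(1,\varepsilon T)\le(\varepsilon T)^{s-2}$.

For the lower bound, take $h(x)=\operatorname{dist}(x_1,\varepsilon\mathbb Z)$. Then $Eh(\varepsilon Q)=0$. The function $h/\varepsilon$ is bounded, has period $\varepsilon$ in $x_1$, and has average $1/4$. Since $\pi$ has a density, $\pi(h)/\varepsilon\to1/4$.

(b) Here $\hat b=1$ and $\hat\Gamma=(1-\varepsilon)\Gamma$, and $\pi$ is exponential with mean $\Gamma/2$. Put $\delta_T=E[T^2\min(1,\varepsilon T)]$. Theorem 1 and the calculation in (15) give $W_1\lesssim\delta_T$.

For the lower bound, put $u=1-e^{-\varepsilon}$, $s=(1-\varepsilon)u$ and $\tau=Ee^{-sT}$. Define $\vartheta$ by
$$\tau=1-s+s^2(\Gamma/2-\vartheta).$$
For $y\ge0$, the quantity $1-y+y^2/2-e^{-y}$ lies in $[0,y^2/2]$ and is comparable to $\min(y^2,y^3)$. Hence $0\le\vartheta\le\Gamma/2$ and $\vartheta\asymp\delta_T$.

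The Pollaczek–Khinchine formula gives
$$
Ee^{-\varepsilon Q}=\frac{\varepsilon u\tau}{\tau-1+u}
=\frac{\tau}{1+\frac{s^2}{\varepsilon u}(\Gamma/2-\vartheta)}
=\frac1{1+\Gamma/2-\vartheta}+O(\varepsilon).
$$
Since $\pi(e^{-x})=1/(1+\Gamma/2)$, we obtain $W_1\ge c\,\delta_T-C\varepsilon$. By (a), $\varepsilon\lesssim W_1$ for small $\varepsilon$. Hence $\delta_T\lesssim W_1$.

Finally, $\delta_T/\varepsilon\uparrow ET^3$ as $\varepsilon\downarrow0$, which proves the last assertion. ∎
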